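\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\BNred}{\widetilde{\mathit{BN}}{}^2}
\newcommand{\CBNred}{\widetilde{\mathit{CBN}}{}^2}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\CFhat}{\widehat{\mathit{CF}}}
\newcommand{\HFIhat}{\widehat{\mathit{HFI}}}
\newcommand{\CFIhat}{\widehat{\mathit{CFI}}}
\newcommand{\CFDhat}{\widehat{\mathit{CFD}}}
\newcommand{\CFDAhat}{\widehat{\mathit{CFDA}}}
\newcommand{\AZ}{\mathsf{AZ}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\gr}{gr}

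\title[The involutive branched double cover spectral sequence]{A short proof of the involutive branched double cover spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alishahi, Truong, and Zhang that a truncation of reduced Bar-Natan homology is the second page of a spectral sequence converging to the involutive Heegaard Floer homology of the branched double cover. We recognize the first page from an action of first homology. This action satisfies the Bar-Natan relation $X^2=QX$ because conjugation inverts twisted coefficients, and it determines the edge maps without any computation of surgery maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L\subset S^3$ be a link, with mirror $\overline L$ and branched double cover $\Sigma(L)$. Ozsv\'ath and Szab\'o \cite{OS} found a spectral sequence that starts at the reduced Khovanov homology of $\overline L$ and ends at $\HFhat(\Sigma(L))$. Bloom \cite{Bloom} carried it over to monopole Floer homology, and Lipshitz, Ozsv\'ath, and Thurston \cite{LOTss} rebuilt it inside bordered Floer homology.

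Both Floer theories have a conjugation symmetry. Hendricks and Manolescu \cite{HM} used it to define involutive Heegaard Floer homology $\HFIhat$, a module over $R=\BF[Q]/(Q^2)$, where $\BF=\Z/2$. Lin \cite{Lin} defined the monopole counterpart and showed that it deforms the second page of Bloom's spectral sequence into a truncation $\BNred$ of Bar-Natan's homology \cite{BN}. Alishahi, Truong, and Zhang \cite{ATZ} then obtained the Heegaard Floer version, which we reprove here.

\begin{theorem}[{\cite[Theorem 1.1]{ATZ}}]\label{thm:main}
Every link $L\subset S^3$ has a spectral sequence of $\BF[Q]/(Q^2)$-modules with $E^2\cong\BNred(\overline L)$ that converges to $\HFIhat(\Sigma(L))$.
\end{theorem}

As in \cite{ATZ}, the spectral sequence comes from a cube filtration on a model for $\CFIhat(\Sigma(L))$, and its first page is the reduced Bar-Natan complex.

The proof in \cite{ATZ}, the only earlier one we know of, assigns a trimodule to each crossing of a plat diagram and extends Hendricks and Lipshitz's bordered description of conjugation \cite{HL} to that decomposition. It then matches the edge maps with involutive surgery maps, and evaluates these using explicit $A_\infty$ equivalences found with computer assistance.

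We need none of these steps. We cut $\Sigma(L)$ along a single Heegaard surface, so that the formula of \cite{HL} applies as published, and an eight-row table shows that conjugation is filtered. To identify the first page, we twist the differential by a variable $t=1+u$. Conjugation replaces $t$ by $t^{-1}=1+u+u^2+\cdots$, and the discrepancy $u^2$ says that the resulting homology action satisfies $X^2=QX$. This relation and homogeneity force the edge maps to be Bar-Natan's. Beyond the basic structure of bordered Floer homology, the inputs are Theorems \ref{thm:pairing} and \ref{thm:HL} below. The Ozsv\'ath--Szab\'o spectral sequence is not assumed.

Several ideas are borrowed. Filtering a bordered invariant by resolutions is from \cite{LOTss}, and combining this with \cite{HL} is the strategy of \cite{ATZ}. Our table is a variant of the genus one computation in \cite[\S7]{HL}. Edge maps were determined from the homology action and a rank count in \cite[\S6]{OS}, and Hedden and Ni \cite{HN} made the action compatible with that spectral sequence. Obtaining actions by differentiating a differential is a known device; see \cite{Zemke} and, for twisted coefficients, \cite{LS}. The ambiguity $X\mapsto X+Q$ that we remove in the last step was pointed out by Lin \cite{Lin}, who relates it to spin structures.

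\subsection{Organization}
Notation and quoted results are collected in \S\ref{sec:background}. A filtered conjugation map for a handlebody is written down in \S\ref{sec:explicit}. Theorem \ref{thm:main} is proved in \S\ref{sec:ss}, and \S\ref{sec:example} illustrates the proof on a diagram with one crossing.

\section{Background}\label{sec:background}

We use the language of type $D$ structures from \cite{LOT}. Floer complexes have coefficients in $\BF$.

\subsection{Bar-Natan homology}\label{sec:BN}

Fix a connected based diagram $D$ of $\overline L$ with crossings $1,\dots,n$, where $n\geq1$. The crossings cut $D$ into \emph{segments}, and $e_0$ denotes the based segment. For $v\in\{0,1\}^n$, let $D_v$ be the corresponding resolution and $k_v+1$ its number of circles. Write $e\sim_v e'$ if the segments $e,e'$ lie on one circle of $D_v$. An \emph{edge} $v\to w$ of the cube changes one coordinate from $0$ to $1$. Since $D$ is connected, if $k_v>0$ then some crossing joins two different circles, and changing that coordinate lowers $k_v$. In particular, some resolution is a single circle.

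The Bar-Natan complex is built from the Frobenius algebra $R[X]/(X^2+QX)$ with
\[
\Delta(1)=1\otimes X+X\otimes1+Q(1\otimes 1),\qquad \Delta(X)=X\otimes X.
\]
The reduced complex $\CBNred(D)$, whose homology is $\BNred(\overline L)$, is the subcomplex in which the based circle is labeled $X$. Let $X_e$ be multiplication by $X$ on the circle through $e$ plus multiplication by $X$ on the based circle. The summand of $\CBNred(D)$ at $v$ is then the cyclic module
\[
B_v=R[X_e : e\text{ a segment}]\big/\big(X_e^2+QX_e,\ \ X_{e_0},\ \ X_e+X_{e'}\text{ for }e\sim_v e'\big),
\]
which is free of rank $2^{k_v}$ over $R$. The edge map $B_v\to B_w$ commutes with every $X_e$ and is given by
\begin{equation}\label{eq:BN}
1\mapsto 1\quad\text{for a merge},\qquad 1\mapsto X_e+X_{e'}+Q\quad\text{for a split},
\end{equation}
where $e$ and $e'$ lie on the two new circles.

\subsection{Bordered Heegaard Floer homology}

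\subsubsection{The algebra}
Let $F$ be a surface of genus $n$, parametrized by the split pointed matched circle, and let $\CA$ be the weight zero summand of its algebra \cite[\S2.1]{HL}. The matched circle consists of $n$ \emph{blocks} of four points. For $n=1$ we get the torus algebra $\CA_1$. It has idempotents $I_0,I_1$ and chords $\rho_1,\rho_3\in I_0\CA_1I_1$ and $\rho_2\in I_1\CA_1I_0$, with $\rho_2\rho_1=\rho_3\rho_2=0$; the nonzero products are $\rho_{12},\rho_{23},\rho_{123}$. In general, the strand diagrams with one strand inside each block span a subalgebra $\CA_1^{\otimes n}\subset\CA$.

A strand diagram $a$ has a support in $\Z^{4n-1}$, which is additive under products and is preserved by the differential. The supports of the chords $\rho_{12},\rho_{23}$ of all the blocks span a summand identified with $H_1(F)$. Project onto it by killing each $\rho_2$ and the intervals between blocks, and let $\bar a\in H_1(F)$ be the image of the support of $a$.

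We write $a\,p$ for $a\otimes p$, and $\delta$ for the structure map of a type $D$ structure. The complex $\Mor(M,M')$ has a basis of \emph{basic morphisms} $p\mapsto a\,p'$, where $p,p'$ are generators and $a$ is a strand diagram. The \emph{terms} of a morphism are the basic morphisms that occur in it.

\subsubsection{Solid tori}
The genus one diagrams for the solid tori of slopes $0,\infty,-1,+1$ give the following type $D$ structures \cite[Chapter 11 and Appendix A]{LOT}:
\begin{align*}
W_0&:\ \delta x=\rho_{12}x, & W_{-1}&:\ \delta x=(\rho_1+\rho_3)z,\quad \delta z=0,\\
W_\infty&:\ \delta y=\rho_{23}y, & W_{+1}&:\ \delta x'=\rho_{123}y,\quad \delta y=\rho_2x'.
\end{align*}
Define cycles $f\colon W_0\to W_\infty$ and $f'\colon W_\infty\to W_0$ by $f(x)=(\rho_1+\rho_3)y$ and $f'(y)=\rho_2x$. The substitutions $y=z+\rho_2x$ and $x'=x+(\rho_1+\rho_3)y$ give the first two of the identities
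\begin{equation}\label{eq:cones}
W_{-1}\cong\mathrm{Cone}(f),\qquad W_{+1}\cong\mathrm{Cone}(f'),\qquad f'f(x)=\rho_{12}x,\qquad ff'(y)=\rho_{23}y.
\end{equation}
A tensor product of $n$ of these structures, regarded as a structure over $\CA\supset\CA_1^{\otimes n}$, is $\CFDhat$ of the boundary sum of the diagrams (compare \cite[\S2.2]{HL}). Indeed, the base point region separates the summands, so a rigid curve is nonconstant in only one of them.

\subsubsection{Gradings}\label{sec:gradings}
We recall the following from \cite[Chapter 10]{LOT}. The algebra is graded by a central extension $G$ of $H_1(F)$ by an infinite cyclic group $\langle\lambda\rangle$. Write $\bar g\in H_1(F)$ for the image of $g\in G$. If the two idempotents of $a$ agree, then $\gr a$ has image $\bar a$.

Let $H$ be a handlebody bounded by $F$. The boundaries of its periodic domains form the isotropic subgroup $K=\ker(H_1(F)\to H_1(H))$. Thus the signed sum of the classes $\bar a$ around any closed path in the graph of $\delta$ lies in $K$. Moreover, $\CFDhat(H)$ is graded by a transitive left $G$-set whose stabilizers project isomorphically onto $K$. A term $a\,p'$ of $\delta p$ satisfies $\gr a\cdot\gr p'=\lambda^{-1}\gr p$.

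If $M,M'$ are graded by $S,S'$, the \emph{degree} of $p\mapsto a\,p'$ is the $G$-orbit of $(\gr p,\ \gr a\cdot\gr p')$ in $S\times S'$. We let $\lambda$ act on degrees through the second coordinate, so the differential multiplies degrees by $\lambda^{-1}$. It is convenient to view degrees as relations: if $h,h'$ have degrees $O,O'$, then each term of $h'\circ h$ has degree contained in the composite relation $O'\circ O$.

\begin{theorem}[{\cite[Theorem 1 and \S6]{LOTmor}}]\label{thm:pairing}
For bordered handlebodies $H_0,H_1$ with boundary $F$,
\[
\Mor(\CFDhat(H_0),\CFDhat(H_1))\simeq\CFhat(-H_0\cup_FH_1).
\]
The $\lambda$-orbits of degrees correspond to $\mathrm{spin}^c$ structures, and the action of $\lambda$ corresponds to the relative Maslov grading.
\end{theorem}

In particular, if the union is $\#^k(S^1\times S^2)$, then the homology has dimension $2^k$ and is supported in one $\lambda$-orbit. This orbit is free, because the $\mathrm{spin}^c$ structure is torsion.

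\subsection{Branched double covers}\label{sec:cover}

Draw $L$ by switching the crossings of $D$. Join small balls around the crossings by tubes along $n-1$ segments that form a tree. Outside the resulting ball, $L$ is a crossingless tangle, whose double cover is a handlebody $H'$. The double cover of the ball is a boundary sum of $n$ solid tori, one over each crossing ball. Let $F$ be the common boundary, and put $K'=\ker(H_1(F)\to H_1(H'))$.

By \cite[Proposition 2.1]{OS}, the solid tori over a crossing of $L$ and over the $0$- and $1$-resolutions of the same crossing of $D$ form a surgery triad, in that cyclic order. (This is where the mirror enters.) We may therefore parametrize $F$, one block for each crossing, so that these solid tori have slopes $-1$, $0$, and $\infty$. The opposite crossing then has slope $+1$. Set
\[
N=\CFDhat(-H'),\qquad P=W_{-1}^{\otimes n},\qquad C=\Mor(N,P)\simeq\CFhat(\Sigma(L)).
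\]

In the basis $x,y$ of each factor, \eqref{eq:cones} presents $P$ as a cube. At the vertex $v$ is the tensor product $P_v$ whose $c$th factor is $W_0$ if $v_c=0$ and $W_\infty$ if $v_c=1$. It has one generator $p_v$, and
\[
\delta p_v=(\ell_1+\dots+\ell_n)\,p_v,
\]
where $\ell_c$ is the chord $\rho_{12}$ or $\rho_{23}$ of block $c$, respectively. The classes $\bar\ell_c$ form a basis for the kernel $K_v$ of this handlebody. Along an edge $v\to w$ is the morphism $f_{vw}$ that applies $f$ in the factor that changes, and there are no longer arrows. Thus $C$ is filtered by the cube, with vertices
\[
C_v=\Mor(N,P_v)\simeq\CFhat(\Sigma(D_v)),\qquad \Sigma(D_v)\cong\#^{k_v}(S^1\times S^2).
\]

\subsection{Involutive Heegaard Floer homology}

Conjugation gives a homotopy equivalence $\iota$ of $\CFhat(Y)$. The complex $\CFIhat(Y)$ is $\CFhat(Y)\otimes R$ with differential $\partial+Q(1+\iota)$, and $\HFIhat(Y)$ is its homology \cite{HM}. Homotopic choices of $\iota$ give isomorphic complexes of $R$-modules.

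Let $T=\CFDAhat(\AZ)\boxtimes-$, where $\AZ$ is the Auroux--Zarev piece. By \cite[\S2.4]{HL}, $TM$ has a generator $[a\,p]$ for each generator $p$ of $M$ and each strand diagram $a$ with $a\,p\neq0$. Its idempotent is complementary to the left idempotent of $a$. Extending the brackets linearly, we have
\begin{equation}\label{eq:T}
\delta[a\,p]=[(da)\,p]+[a\,\delta p]+\sum_{\text{chords }\xi}\xi\,[\xi a\,p],\qquad (Th)[a\,p]=[a\,h(p)].
\end{equation}
Here a chord stands for the sum of its completions by horizontal strands, and terms with mismatched idempotents are zero. In genus one, $\xi=\rho_{12},\rho_{23}$ therefore contribute nothing.

Since $\AZ$ represents $F\times[0,1]$, both actions of $G$ on its grading set are free and transitive. So $TM$ is graded by the same set as $M$, with the action twisted by an automorphism of $G$ that fixes $\lambda$ and is independent of $M$. With this identification, $Th$ has the same degree as $h$.

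\begin{theorem}[{\cite[\S1, Lemma 4.2, and \S8]{HL}}]\label{thm:HL}
Let $M$ be the type $D$ structure of a diagram for a bordered handlebody. There is a homotopy equivalence $\Psi_M\colon TM\to M$ whose degree is the graph of an isomorphism of grading sets, and every homogeneous homotopy equivalence $TM\to M$ is homotopic to it. For two such structures, Theorem \ref{thm:pairing} identifies $\iota$, up to homotopy, with the map
\[
\Mor(M,M')\to\Mor(M,M'),\qquad h\mapsto\Psi_{M'}\circ Th\circ\Psi_M^{-1}.
\]
\end{theorem}

\section{Explicit computation of the conjugation map}\label{sec:explicit}

We will never need a formula for $\Psi_N$. What we need about $\Psi_P$ is the following.

\begin{proposition}\label{prop:Psi}
The equivalence $\Psi_P$ is homotopic to a map $\Psi\colon TP\to P$ that respects the cube filtration and has these properties.
\begin{enumerate}
\item Each vertex component $\Psi_v\colon TP_v\to P_v$ is homogeneous and homotopic to $\Psi_{P_v}$.
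\item For each edge, $f_{vw}$ and the component $\Psi_{vw}\colon TP_v\to P_w$ are homogeneous, and
\[
\deg\Psi_{vw}=\lambda\,(\deg f_{vw}\circ\deg\Psi_v).
\]
\end{enumerate}
\end{proposition}

\subsection{Genus one}
The first two columns below describe $TW_{-1}$, as given by \eqref{eq:T}. The next two define morphisms $\phi_{-1},\chi\colon TW_{-1}\to W_{-1}$. One reads off that $\phi_{-1}$ is a cycle, and that the homotopic cycle $\psi=\phi_{-1}+d\chi$ is given by the last column.
\[
\begin{array}{l|l|c|c|c}
 & \delta & \phi_{-1} & \chi & \psi\\ \hline
{[x]} & [\rho_1z]+[\rho_3z]+\rho_2[\rho_2x] & 0&0&0\\
{[\rho_2x]} & [\rho_{23}z]+\rho_1[\rho_{12}x] & 0&0&x\\
{[\rho_{12}x]} & [\rho_{123}z] & 0&0&z\\
{[z]} & \rho_1[\rho_1z]+\rho_3[\rho_3z]+\rho_{123}[\rho_{123}z] & x&\rho_{12}x&x\\
{[\rho_1z]} & 0 & z&0&z\\
{[\rho_3z]} & \rho_2[\rho_{23}z] & z&0&z+\rho_2x\\
{[\rho_{23}z]} & \rho_1[\rho_{123}z] & 0&x&\rho_3z\\
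{[\rho_{123}z]} & 0 & 0&z&0
\end{array}
\]
In the basis $x$, $y=z+\rho_2x$, the only nonzero values of $\psi$ are
\begin{equation}\label{eq:psi}
[\rho_2x]\mapsto x,\qquad[\rho_{12}x]\mapsto\rho_2x+y,\qquad[\rho_3y]\mapsto y,\qquad[\rho_{23}y]\mapsto\rho_3y.
\end{equation}
So $\psi$ is filtered. Its edge component is $[\rho_{12}x]\mapsto y$. Call its vertex components $\phi_0\colon TW_0\to W_0$ and $\phi_\infty\colon TW_\infty\to W_\infty$.

\subsection{Boundary sums}
For type $D$ structures $M_1,\dots,M_n$ over $\CA_1$, define
\[
\pi\colon T(M_1\otimes\dots\otimes M_n)\to TM_1\otimes\dots\otimes TM_n
\]
by sending $[a\,(p_1\otimes\dots\otimes p_n)]$ to $\bigotimes_c[a_c\,p_c]$ if $a=a_1\otimes\dots\otimes a_n\in\CA_1^{\otimes n}$, and to zero otherwise. The generators sent to zero are those for which $a$ covers an interval between blocks. They span a substructure, since \eqref{eq:T} never decreases the support of $a$. In the quotient only chords inside a block contribute, and \eqref{eq:T} becomes the sum of the $n$ genus one formulas. Hence $\pi$ is a cycle. It is unaffected by changes of basis in the $M_c$.

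\begin{lemma}\label{lem:sum}
Let $M=\bigotimes_cW_{i_c}$ with each $i_c\in\{0,\infty,-1\}$. Then $\Phi=(\bigotimes_c\phi_{i_c})\circ\pi$ is homogeneous and homotopic to $\Psi_M$.
\end{lemma}

\begin{proof}
Call two basic morphisms \emph{linked} if their differentials share a term; linked morphisms have the same degree. The two terms of $\phi_0$ are linked through $[\rho_2x]\mapsto\rho_{12}x$, and those of $\phi_\infty$ through $[\rho_3y]\mapsto\rho_{23}y$. The term $[z]\mapsto x$ of $\phi_{-1}$ is linked to the other two through $[z]\mapsto\rho_1z$ and $[z]\mapsto\rho_3z$. Links persist when we tensor with basic morphisms in the other factors and compose with $\pi$. So $\Phi$ is homogeneous.

Now reduce coefficients modulo the nilpotent ideal spanned by the strand diagrams with nonzero support. Then $M$ has zero differential. In the factors $W_0$, $W_\infty$, and $W_{-1}$, the elements $[\rho_2x]$, $[\rho_3y]$, and $[z],[\rho_1z]$, respectively, are cycles that map to the generators. By \eqref{eq:T}, their products are cycles in the reduction of $TM$. So the reduction of $\Phi$ is onto on homology, and the reduction of $\Phi\Psi_M^{-1}$ is invertible. By nilpotence, $\Phi\Psi_M^{-1}$ is an isomorphism. Thus $\Phi$ is a homotopy equivalence, and Theorem \ref{thm:HL} applies.
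\end{proof}

\subsection{Proof of Proposition \ref{prop:Psi}}
Put $\Psi=\psi^{\otimes n}\circ\pi$. It is filtered by \eqref{eq:psi}, and it is homotopic to $\phi_{-1}^{\otimes n}\circ\pi$, hence to $\Psi_P$ by Lemma \ref{lem:sum}. The same lemma gives (1). The two terms of $f_{vw}$ are linked through $x\mapsto\rho_{123}y$, so $f_{vw}$ is homogeneous. Each term of $\Psi_{vw}$ has the form $([\rho_{12}x]\mapsto y)\otimes r$. Its differential contains $([\rho_2x]\mapsto\rho_1y)\otimes r$, which is a term of $f_{vw}\Psi_v$. This gives (2). \qed

\section{Involutive spectral sequence}\label{sec:ss}

\subsection{Construction of the filtered complex}
Let $\kappa\colon N\to TN$ be a homogeneous homotopy inverse of $\Psi_N$. Write $\partial$ for the differential of $C$, and set
\[
\iota(h)=\Psi\circ Th\circ\kappa,\qquad \partial^I=\partial+Q(1+\iota).
\]
By Theorem \ref{thm:HL} and Proposition \ref{prop:Psi}, $(C\otimes R,\partial^I)$ is homotopy equivalent to $\CFIhat(\Sigma(L))$ and is filtered by the cube. The finite filtration by $\sum_c v_c$ gives a spectral sequence of $R$-modules converging to $\HFIhat(\Sigma(L))$. With subscripts denoting vertex and edge components, its first page is
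\[
E^1=\bigoplus_vE_v,\qquad E_v=H_*\big(C_v\otimes R,\ \partial_v+Q(1+\iota_v)\big),
\]
and $d_1$ is the sum of the maps $d_{vw}\colon E_v\to E_w$ induced by
\begin{equation}\label{eq:edge}
h\mapsto f_{vw}\circ h+Q\,\Psi_{vw}\circ Th\circ\kappa.
\end{equation}
Note that $\iota_v$ represents conjugation on $\Sigma(D_v)$, so it is a homotopy equivalence.

\subsection{The homology action}

\begin{proposition}\label{prop:action}
Each $\gamma\in H_1(F)$ gives an $R$-linear operator $X_\gamma$ on every $E_v$. These operators are additive in $\gamma$, commute with $d_1$ and with each other, and satisfy $X_\gamma^2=QX_\gamma$.
\end{proposition}

\begin{proof}
Using the intersection form of $F$, define a dg automorphism $a\mapsto t^{\gamma\cdot\bar a}a$ of $\CA[t^{\pm1}]$. For a type $D$ structure or morphism, let a subscript $t$ denote the result of applying this automorphism to its coefficients; for $P$ we use the basis $\{p_v\}$. The chord $\xi$ in \eqref{eq:T} occurs both inside and outside the bracket. It follows that
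\[
T(P_t)\to(TP)_{t^{-1}},\qquad[a\,p]\mapsto t^{-\gamma\cdot\bar a}[a\,p],
\]
is an isomorphism. Composing it with $\Psi_{t^{-1}}$ gives a cycle $\Psi(t)\colon T(P_t)\to P_{t^{-1}}$. Explicitly, each term $[a\,p]\mapsto b\,p'$ of $\Psi$ is multiplied by $t^{-\gamma\cdot(\bar a+\bar b)}$.

Let $\partial(t)$ be the differential of $\Mor(N,P_t)=C[t^{\pm1}]$, and let $\iota(t)h=\Psi(t)\circ Th\circ\kappa$. Then $\iota(t)\partial(t)=\partial(t^{-1})\iota(t)$. So the filtered operator $\partial^I(t)=\partial(t)+Q(1+\iota(t))$ satisfies
\[
\partial^I(t)^2=Q\big(\partial(t)+\partial(t^{-1})\big)\iota(t).
\]
Put $t=1+u$ and work modulo $u^3$, so that $t^{-1}=1+u+u^2$. Write $\partial^I(t)=\partial^I+uX_\gamma+u^2Y_\gamma$. The right side above is then $u^2QX_\gamma\iota$, and the coefficients of $u$ and $u^2$ give
\begin{equation}\label{eq:relations}
\partial^IX_\gamma+X_\gamma\partial^I=0,\qquad X_\gamma^2+\partial^IY_\gamma+Y_\gamma\partial^I=QX_\gamma\iota.
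\end{equation}
Thus $X_\gamma$ is a filtered chain map, so it acts on each $E_v$ and commutes with $d_1$. A cycle $h_0+Qh_1$ in $C_v\otimes R$ has $(1+\iota_v)h_0=\partial_vh_1$, so $Q\iota_v$ and $Q$ agree on $E_v$. Hence $X_\gamma^2=QX_\gamma$ on $E_v$.

Finally, $X_\gamma$ is the derivative of $\partial^I(t)$ at $t=1$, and all exponents of $t$ are additive in $\gamma$. So $X_\gamma$ is additive in $\gamma$. Expanding $X_{\gamma+\gamma'}^2=QX_{\gamma+\gamma'}$ shows that $X_\gamma$ and $X_{\gamma'}$ commute on $E_v$.
\end{proof}

Write $\ell_c$ also for composition with $p_v\mapsto\ell_c\,p_v$. These are commuting chain maps of $C_v$ that square to zero and lower degree by one. The vertex component of $X_\gamma$ is $A_\gamma+QJ_\gamma$, where
\begin{equation}\label{eq:AJ}
A_\gamma=\sum_c(\gamma\cdot\bar\ell_c)\,\ell_c,\qquad J_\gamma(h)=\Psi_v'\circ Th\circ\kappa,
\end{equation}
and $\Psi'_v$ is a sum of some of the terms of $\Psi_v$. Since the $\bar\ell_c$ are part of a basis of $H_1(F)$, each $\ell_c$ is one of the $A_\gamma$. By \eqref{eq:relations}, $\iota_v$ commutes with every $A_\gamma$ on $V_v=H_*(C_v)$.

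\subsection{Vertices and edges}
We first treat the case $Q=0$. By Theorem \ref{thm:pairing}, $V_v$ has dimension $2^{k_v}$ and is supported in one free $\lambda$-orbit of degrees, which we call $\fs_v$.

\begin{lemma}\label{lem:modQ}
\leavevmode
\begin{enumerate}
\item The map $V_v\to V_w$ induced by $f_{vw}$ is surjective for a merge and injective for a split.
\item One homogeneous class generates $V_v$ under the operators $A_\gamma$.
\item If $\gamma$ vanishes in $H_1(\Sigma(D_v);\BF)$, then $A_\gamma=0$ on $V_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v$ and $v'$ differ only at the crossing $c$, in either order, and $k=k_v=k_{v'}+1$. The morphisms $f$ and $f'$ in the $c$th factor induce, in some order, maps $m\colon V_v\to V_{v'}$ and $s\colon V_{v'}\to V_v$. By \eqref{eq:cones}, each mapping cone computes $\HFhat$ of the double cover of a diagram with one crossing. That diagram is an unlink of $k$ components, so the homology has dimension $2^{k-1}$. Therefore $m$ and $s$ both have rank $2^{k-1}$, which proves (1).

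By \eqref{eq:cones}, $sm=\ell_c$ and $ms=\ell_c$. In particular, $m$ commutes with $\ell_c$, as it does with the other $\ell_{c'}$. On $V_v$ the map $\ell_c$ has rank $2^{k-1}$ and square zero, so $\ker m=\ker\ell_c=\ell_cV_v$. Thus $V_v/\ell_cV_v\cong V_{v'}$. By induction on $k$, the quotient $V_v/\sum_c\ell_cV_v$ is one-dimensional. Nakayama's lemma gives (2).

Since $H_1(\Sigma(D_v))=H_1(F)/(K_v+K')$, it suffices to prove (3) for $\gamma\in K_v$ and for $\gamma\in K'$. In the first case $A_\gamma=0$ by \eqref{eq:AJ}, because $K_v$ is isotropic. In the second case $\gamma\cdot K'=0$. By \S\ref{sec:gradings}, there is then an integer function $\nu$ on the generators of $N$ such that $\nu(q')-\nu(q)=\gamma\cdot\bar b$ for each term $b\,q'$ of $\delta q$. Let $U$ multiply the basic morphism $q\mapsto a\,p_v$ by the number $\nu(q)+\gamma\cdot\bar a$. The differentials of $\CA$ and $N$ preserve this number, while $\ell_c$ raises it by $\gamma\cdot\bar\ell_c$. Hence $A_\gamma=\partial_vU+U\partial_v$.
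\end{proof}

\begin{proposition}\label{prop:graded}
Each $E_v$ is free over $R$, with $E_v/QE_v=V_v$. It has a relative $\Z$-grading, lifting that of $V_v$, in which $Q$ and all $X_\gamma$ have degree $-1$. The maps $d_{vw}$ are homogeneous.
\end{proposition}

\begin{proof}
\emph{Vertices.} The map $\iota_v$ carries degree $O$ to degree $j(O)=\deg\Psi_v\circ O\circ\deg\kappa$. The two outer relations are graphs of isomorphisms, so $j$ is a permutation of the degrees that commutes with $\lambda$. Since $\iota_v$ is an automorphism of $V_v$, the permutation $j$ preserves $\fs_v\cong\Z$, where it is a translation preserving the finite nonempty support of $V_v$. So $j$ fixes $\fs_v$ pointwise.

The generator in Lemma \ref{lem:modQ}(2) spans the top degree of $V_v$, and is therefore fixed by $\iota_v$. As $\iota_v$ commutes with the $A_\gamma$, it is the identity on $V_v$. The exact sequence of the mapping cone now shows that $E_v$ is free over $R$, with $E_v/QE_v=V_v$.

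The complex $C_v\otimes R$ is the direct sum of its $\fs_v$ part and an acyclic complex. Grade the former by giving $Q$ degree $-1$. By \eqref{eq:AJ}, $J_\gamma$ also carries degree $O$ to $j(O)$. So $X_\gamma$ has degree $-1$ on $E_v$.

\emph{Edges.} Put $O_f=\deg f_{vw}$, and let $h\in C_v$ have degree $O\in\fs_v$. The terms of $f_{vw}\circ h$ have degrees contained in $O_f\circ O$. By Proposition \ref{prop:Psi}(2), the terms of $\Psi_{vw}\circ Th\circ\kappa$ have degrees contained in $\lambda(O_f\circ j(O))=\lambda(O_f\circ O)$. In view of \eqref{eq:edge}, it remains to show that $O_f\circ O$ contains at most one degree from $\fs_w$.

For $(s_v,s_w)\in O_f$, let $\Pi_v,\Pi_w\subset G$ be the two stabilizers. We claim that $\Pi_v\cap\Pi_w$ projects onto $K_v\cap K_w$. It is enough to check this for the pair $(\gr p_v,\ \gr\rho_1\cdot\gr p_w)$, where $\rho_1$ lies in the block $c$ that changes. For $c'\ne c$, the chord $\ell_{c'}$ commutes with $\rho_1$, so $\lambda\gr\ell_{c'}$ fixes both entries. The classes $\bar\ell_{c'}$ span $K_v\cap K_w$, which proves the claim.

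Now suppose that $O'\in\fs_w$ and $\lambda^iO'$ are both contained in $O_f\circ O$. Choose $(s,s_v)\in O$ and $(s_v,s_w)\in O_f$ with $(s,s_w)\in O'$. Then $(s,gs_w)\in\lambda^iO'$ for some $g\in\Pi_v$. This means that
\[
\lambda^ig''=gg'\qquad\text{for some $g'\in\Pi_w$ and some $g''$ fixing $s$}.
\]
So $\bar g+\bar g'$ vanishes in the vector space $\big(H_1(F)/(K'+(K_v\cap K_w))\big)\otimes\Q$. The images of $K_v$ and $K_w$ each span at most a line there, and the two quotients have different dimensions $k_v$ and $k_w$. Hence exactly one of these images is zero. It follows that $\bar g$ or $\bar g'$ lies in $K_v\cap K_w$. Since stabilizers inject into $H_1(F)$, the claim shows that $g$ or $g'$ lies in $\Pi_v\cap\Pi_w$. Then $\lambda^ig''$ fixes $s_w$ or $s_v$, so $\lambda^i$ fixes $O'$ or $O$. Both $\lambda$-orbits are free, so $i=0$.
\end{proof}

\subsection{Identification of the first page with the Bar-Natan complex}

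For each segment $e\neq e_0$, choose an arc from $e_0$ to $e$ that avoids the crossing balls and meets the link only at its ends. Its preimage is a loop in the complement of the $n$ solid tori. That complement is $H'$ with $2$-handles attached, so the loop is homologous there to a class $\gamma_e\in H_1(F)$. Put $\gamma_{e_0}=0$, and let $X_e$ act on $E^1$ as $X_{\gamma_e}$.

The group $H_2(\Sigma(D_v);\BF)$ is spanned by the spheres over disjoint disks bounded by the circles of $D_v$. Modulo $2$, the preimage of an arc meets such a sphere once for each end of the arc on that circle. So if $e\sim_ve'$, then $\gamma_e+\gamma_{e'}$ vanishes in $H_1(\Sigma(D_v);\BF)$. By Lemma \ref{lem:modQ}(3),
\begin{equation}\label{eq:same}
(X_e+X_{e'})E_v\subset QE_v\qquad\text{whenever }e\sim_ve'.
\end{equation}

\begin{proposition}\label{prop:E1}
As a complex of $R$-modules, $(E^1,d_1)$ is isomorphic to $\CBNred(D)$.
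\end{proposition}

\begin{proof}
By Lemma \ref{lem:modQ}(2) and Proposition \ref{prop:graded}, $E_v$ is generated under $Q$ and the $X_\gamma$ by a class $\theta_v$ that spans its top degree. The intersection numbers above show that the $\gamma_e$ span $H_1(\Sigma(D_v);\BF)$. So by Lemma \ref{lem:modQ}(3) and Nakayama's lemma, $\theta_v$ already generates $E_v$ under $Q$ and the $X_e$.

\emph{Normalization.} Fix a vertex $o$ for which $D_o$ is a single circle. On $E_o=R\theta_o$, each $X_e$ acts as $0$ or $Q$. In the latter case, replace $X_e$ by $X_e+Q$ on all of $E^1$. This preserves all the properties established so far, and now every $X_e$ vanishes on $E_o$.

\emph{Vertices.} If $e\sim_ve'$, then \eqref{eq:same} and the grading give $(X_e+X_{e'})\theta_v=\epsilon_vQ\theta_v$ for some $\epsilon_v\in\BF$. So $X_e+X_{e'}=\epsilon_vQ$ on $E_v$. If $v\to w$ is an edge with both $e\sim_ve'$ and $e\sim_we'$, then $(\epsilon_v+\epsilon_w)Qd_{vw}=0$. Since $d_{vw}$ is nonzero modulo $Q$ and $E_w$ is free, $\epsilon_v=\epsilon_w$.

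Suppose that $e$ and $e'$ are joined directly in $D_v$ by the resolution of a crossing $c$. Then $e\sim_we'$ for all $w$ with $w_c=v_c$, and also for $w=o$. These vertices span a connected subgraph of the cube, so $\epsilon_v=\epsilon_o=0$. Such pairs generate the relation $\sim_v$, so all the relations of $B_v$ hold in $E_v$. Hence $1\mapsto\theta_v$ defines a surjection $B_v\to E_v$, and it is an isomorphism because both modules are free of rank $2^{k_v}$.

\emph{Edges.} The map $d_{vw}$ commutes with the $X_e$, so it is determined by the homogeneous element $d_{vw}(1)\in B_w$. For a merge, $d_{vw}$ is surjective modulo $Q$, so $d_{vw}(1)=1$.

For a split, let $e,e'$ lie on the two new circles, with $e'$ not on the based circle, and put $Z=X_e+X_{e'}$. The variables of the circles other than that of $e'$ generate a copy of $B_v$ in $B_w$, and
\[
B_w=B_v[Z]/(Z^2+QZ).
\]
Since $Z$ vanishes on $E_v$, it annihilates $d_{vw}(1)$. Therefore $d_{vw}(1)=(Z+Q)b$ for a homogeneous $b\in B_v$. As $d_{vw}$ is injective modulo $Q$, the element $b$ is not nilpotent, so $b=1$. These are the maps \eqref{eq:BN}.
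\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spectral sequence of $(C\otimes R,\partial^I)$ is one of $R$-modules and converges to $\HFIhat(\Sigma(L))$. By Proposition \ref{prop:E1}, its second page is $H_*(\CBNred(D))=\BNred(\overline L)$.
\end{proof}

\section{Example}\label{sec:example}

Let $D$ be a diagram with one crossing whose edge map is a split. Then $N=W_\infty$, and we may take $\kappa(y)=[\rho_3y]+\rho_2[y]$. Name basic morphisms by their coefficients, so that $C_0=\langle\rho_2\rangle$ and $C_1=\langle1,\rho_{23}\rangle$. Choose $\gamma$ with $\gamma\cdot\bar\rho_3=1$. From \eqref{eq:psi} we find
\[
\partial(t)\colon\ \rho_2\mapsto t\rho_{23},\quad 1\mapsto(1+t)\rho_{23};\qquad\quad
\iota(t)\colon\ \rho_2\mapsto\rho_2,\quad 1\mapsto t^{-1},\quad \rho_{23}\mapsto t^{-2}\rho_{23}.
\]
On the first page, $X_\gamma$ therefore kills $\theta_0=\rho_2$ and $\rho_{23}$, and sends $\theta_1=1$ to $\rho_{23}+Q$. So $X_\gamma^2=QX_\gamma$, and $d_1\theta_0=\rho_{23}=(X_\gamma+Q)\theta_1$, which is the Bar-Natan split map.

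\end{document}
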